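\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}

\title{Universality of random walks on $R$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible finite Markov chain is a weak lumping of a random walk on an $R$-trivial monoid if and only if its eigenvalues are real and nonnegative. We then prove that a chain with positive transition probabilities is a weak lumping of a Tsetlin library if and only if it is diagonalizable with nonnegative eigenvalues.
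\end{abstract}

\section{Introduction}

Berg, Bergeron, Bhargava and Saliola \cite{BBBS} constructed a complete system of primitive orthogonal idempotents for every $R$-trivial monoid, extending work of Brown \cite{B} on \emph{left regular bands}. Brown's idempotents were designed to diagonalize Markov chains. Phatarfod \cite{Ph} had found that the \emph{Tsetlin library}, or move-to-front chain, has real nonnegative eigenvalues. Bidigare, Hanlon and Rockmore \cite{BHR} extended this to walks on hyperplane arrangements, which Brown and Diaconis \cite{BD} proved to be diagonalizable, and Brown showed that both properties hold for all left regular bands. For $R$-trivial monoids the eigenvalues remain real and nonnegative, but diagonalizability can fail; see Steinberg \cite{St} and Ayyer, Schilling, Steinberg and Thi\'ery \cite{ASST}. The same restrictions apply to any chain obtained from one of these walks by lumping states together.

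Diaconis \cite{D} asked how far these methods extend, a question taken up in \cite{ASST}. We determine which chains they reach, by proving converses to the eigenvalue theorems. \emph{Every irreducible chain with real nonnegative eigenvalues is a lumping of a random walk on an $R$-trivial monoid} (Theorem \ref{thm:R}). \emph{Every diagonalizable chain with nonnegative eigenvalues and positive transition probabilities is a lumping of a Tsetlin library} (Theorem \ref{thm:LRB}). The first result covers all irreducible lazy reversible chains. The second shows that any irreducible reversible chain in continuous time, observed at equally spaced times, has exactly the law of a function of a move-to-front list. Lumping is meant in the weak sense of Kemeny and Snell \cite{KS}. Both statements are false for strong lumping (Proposition \ref{prop:strong}), and the second is false without the positivity hypothesis (see the appendix). Our monoids are large and are built from the Jordan form of the chain, so the theorems do not give a way of computing unknown eigenvalues.

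Pang \cite{Pa} studied lumpings of algebraic chains, and Rhodes and Schilling \cite{RS} studied general chains through expansions of arbitrary semigroups. Closer to our proofs are the \emph{shift equivalences} of Williams \cite{W}, their probabilistic counterpart in Miclo and Patie \cite{MP}, and the work of Kim and Roush presented in \cite{BKR}. When $1$ is the only nonzero eigenvalue, Theorem \ref{thm:R} can also be deduced from that work. In Section \ref{sec:walks} we prove the necessary conditions. In Section \ref{sec:R} we construct an $R$-trivial walk with a prescribed Jordan form and recover the given chain from it by a local rule. In Section \ref{sec:LRB} we approximate this construction by left regular bands, and then remove the error exactly.

\section{Random walks and $R$-trivial monoids}\label{sec:walks}

All monoids and state spaces are finite. Stochastic matrices have row sums $1$, functions are column vectors, and measures are row vectors. We write $\one$ for the constant function $1$, $\delta_x$ for the point mass at $x$, and $D_x$ for the diagonal matrix with diagonal $\delta_x$. The norm of a function is its maximum absolute value, and matrices carry the corresponding operator norm. A matrix is \textbf{positive} if all its entries are positive.

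Throughout, $P$ is an irreducible stochastic matrix on a set $\Omega$ of size $n$, with stationary distribution $\pi$. The \textbf{$P$-chain} is the stationary Markov chain with this matrix, indexed by $\bbZ$.

\begin{defn}
A monoid $M$ is \textbf{$R$-trivial} if $uvw=u$ implies $uv=u$. It is a \textbf{left regular band} if $u^2=u$ and $uvu=uv$ for all $u,v\in M$.
\end{defn}

Thus $M$ is $R$-trivial exactly when the relations $u\le uv$ define a partial order \cite[Section 2]{BBBS}. In a left regular band, a letter may be deleted from a word whenever it also occurs further to the left; in particular, left regular bands are $R$-trivial. Submonoids, quotients and products of left regular bands are left regular bands. If a monoid of transformations has either property, it keeps that property when the constant maps are adjoined, since a product with a constant factor is constant.

\begin{defn}
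Let $M$ act on the left of a set $C$. Let $A$ be a finite set of \textbf{letters}, each naming an element of $M$, and let $\mu$ be a positive probability distribution on $A$. The associated \textbf{walk} moves from $c$ to $ac$ with probability $\mu(a)$. Its matrix $T$ is given by
\[
(Tf)(c)=\sum_{a\in A}\mu(a)f(ac).
\]
We call it an \textbf{$R$-trivial walk} or a \textbf{band walk} if $M$ is $R$-trivial or a left regular band, respectively.
\end{defn}

\begin{eg}
A \textbf{Tsetlin library} has as states the orderings of a set of books. At each step a book $b$ is chosen with a fixed probability $\mu(b)>0$ and moved to the front. This is an irreducible band walk for the free left regular band on the books. It is also a chamber walk on the braid arrangement \cite{BHR}.
\end{eg}

\begin{defn}
We say that $P$ is a \textbf{lumping} of an irreducible walk on $C$ if there is a map $\phi:C\to\Omega$ such that, for the stationary walk $(c_t)$, the process $(\phi(c_t))$ is the $P$-chain.
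\end{defn}

Conditioning on $\phi(c_0)=x$ then realizes the chain started from any given state $x$. The next lemma is the known half of the story \cite{B,St}; we include its short proof.

\begin{lemma}\label{lem:spec}
The matrix $T$ of an $R$-trivial walk is annihilated by a nonzero polynomial whose roots are among the numbers
\[
\lambda(u)=\sum_{a:\,ua=u}\mu(a)\in[0,1],\qquad u\in M.
\]
For a band walk, the polynomial can be chosen with distinct roots.
\end{lemma}

\begin{proof}
It suffices to annihilate $z=\sum_a\mu(a)a\in\bbR M$. The element $uz-\lambda(u)u$ is a combination of elements $ua>u$. So right multiplication by $z$ is triangular with diagonal entries $\lambda(u)$, and its characteristic polynomial annihilates $z$.

Let $M$ be a left regular band and suppose $ua\ne u$. Then $ua\cdot a=ua$, and $ub=u$ implies $ua\cdot b=uaub=ua$. Hence $\lambda(ua)>\lambda(u)$. Let $\lambda_1<\dots<\lambda_r$ be the distinct values of $\lambda$, and let $I_k$ be the span of the $u$ with $\lambda(u)\ge\lambda_k$, with $I_{r+1}=0$. Then $I_k(z-\lambda_k)\subseteq I_{k+1}$, so $\prod_k(z-\lambda_k)=0$.
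\end{proof}

\begin{cor}\label{cor:nec}
If $P$ is a lumping of an $R$-trivial walk, then its eigenvalues lie in $[0,1]$. If $P$ is a lumping of a band walk, then it is also diagonalizable.
\end{cor}

\begin{proof}
Let $\alpha$ be the stationary distribution of the walk. For all $t\ge0$,
\[
\pi(x)P^t(x,y)=\sum_{\phi(c)=x,\ \phi(c')=y}\alpha(c)T^t(c,c').
\]
So every polynomial that annihilates $T$ annihilates $P$.
\end{proof}

A surjection $\phi$ is a \textbf{strong lumping} of $T$ to $P$ if $T(f\circ\phi)=(Pf)\circ\phi$ for all $f$. This notion is too rigid for a converse to hold.

\begin{propn}\label{prop:strong}
For $n\ge3$, the stochastic $n\times n$ matrices that are strong lumpings of $R$-trivial walks form a set of measure zero.
\end{propn}

\begin{proof}
Up to isomorphism there are countably many choices of $M$, its action, and $\phi$. Fix one. The distributions $\mu$ on $M$ for which $\phi$ is a strong lumping form a convex set, on which the lumped matrix $P_\mu$ is linear in $\mu$. By Lemma \ref{lem:spec}, the characteristic polynomial of $P_\mu$ equals, for each $\mu$, one of finitely many products of factors $z-\lambda(u)$, and each $\lambda(u)$ is linear in $\mu$. One of these finitely many polynomial identities must hold on the whole affine hull of the convex set. So every matrix in the affine hull of the $P_\mu$ has real eigenvalues. This hull misses the matrix of a $3$-cycle, so it is a proper affine subspace of the matrices with row sums $1$.
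\end{proof}

By contrast, the positive stochastic matrices with $n$ distinct positive eigenvalues form a nonempty open set of stochastic matrices.

\section{Constructing $R$-trivial walks}\label{sec:R}

\begin{defn}
A stationary process $X$ is a \textbf{local image} of a stationary process $Y$ if, in distribution, $X_t$ is a fixed function of $(Y_i,\xi_i)_{|i-t|\le r}$ for some $r$. Here the $\xi_i$ are independent of $Y$, independent and identically distributed, and take finitely many values.
\end{defn}

This relation is transitive. We think of $\xi_t$ as a table containing an independent sample from each of finitely many distributions.

\begin{defn}
Let $T$ be an irreducible stochastic matrix with stationary distribution $\alpha$. An \textbf{emission rule} for $T$ is a family $(O_x)_{x\in\Omega}$ of nonnegative matrices with sum $T$. Its \textbf{kernel} is $\kappa(x\mid c,c')=O_x(c,c')/T(c,c')$, defined when $T(c,c')>0$. Given the $T$-chain $Y$, draw each $X_t$ independently from $\kappa(\,\cdot\mid Y_{t-1},Y_t)$. We say that the rule \textbf{emits} $X$. The rule is \textbf{positive} if every $O_x$ is positive.
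\end{defn}

The emitted process is a local image of $Y$, and it gives the word $v=x_1\cdots x_k$ the probability $\alpha O_v\one$, where $O_v=O_{x_1}\cdots O_{x_k}$.

Call irreducible stochastic matrices $P$ and $P'$ \textbf{neighbours} if $P=FG$ and $P'=GF$ for some possibly rectangular stochastic matrices $F$ and $G$. Neighbours have the same nonzero eigenvalues, with multiplicities.

\begin{lemma}\label{lem:neighbour}
In this situation, the rule $O_x=GD_xF$ for $P'$ emits the $P$-chain.
\end{lemma}

\begin{proof}
If $\pi'$ is stationary for $P'$, then $\pi'G$ is stationary for $P$. Therefore $\pi'O_{x_1}\cdots O_{x_k}\one=\pi D_{x_1}PD_{x_2}\cdots PD_{x_k}\one$.
\end{proof}

\begin{cor}\label{cor:self}
If $P$ is positive, there is a positive emission rule $(O_x)$ for $P$ that emits the $P$-chain, and in which each $O_x$ vanishes on $\ker P$.
\end{cor}

\begin{proof}
Take $G=(1-\epsilon)I+\epsilon\one\pi$ and $F=G^{-1}P$. For small $\epsilon>0$ these are positive stochastic matrices. They commute, and their product is $P$.
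\end{proof}

The following reduction is a stochastic form of a result of Kim and Roush; see \cite{BKR}.

\begin{lemma}\label{lem:positive}
If $P$ has a nonzero diagonal entry, then a finite sequence of neighbours joins $P$ to a positive matrix.
\end{lemma}

\begin{proof}
Write $x\to y$ if $P(x,y)>0$, and let $P_x$ be the row of $P$ at $x$. Each of the following moves leads to a neighbour and destroys no arrow.

(a) \emph{If $i\ne j$ and every successor of $j$ is a successor of $i$, add $k\to j$ whenever $k\to i$.} Let $F$ be the identity except that row $i$ is $(1-\epsilon)\delta_i+\epsilon\delta_j$. Let $G$ agree with $P$ except that row $i$ is $(P_i-\epsilon P_j)/(1-\epsilon)$. For small $\epsilon$, the matrix $G$ is stochastic with the same support as $P$. Then $P=FG$, and $GF$ has the stated arrows.

(b) \emph{If $i\ne j$ and every predecessor of $j$ is a predecessor of $i$, add $j\to k$ whenever $i\to k$.} This is (a) for the time reversal of $P$. Time reversals of neighbours are neighbours.

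(c) \emph{If $h\to h$, add a state $h'$ whose successors are $h$ and $h'$, with $k\to h'$ whenever $k\to h$.} Let $F$ have rows $\delta_x$ for $x\neq h$ and row $(1-\epsilon)\delta_h+\epsilon\delta_{h'}$ at $h$. Let $G$ have row $\delta_h$ at $h'$, row $(P_h-\epsilon\delta_h)/(1-\epsilon)$ at $h$, and rows $P_x$ elsewhere. Here $0<\epsilon<P(h,h)$.

Suppose $h\to h$, and let $d$ be the greatest distance from a state to $h$. If $d\ge2$, apply (c), and then apply (a) with $j=h'$ for each old predecessor $i$ of $h$. Every state at distance at most $2$ from $h$ now has an arrow to $h'$. So $h'$ has a loop and can be reached from every state in at most $d-1$ steps. Repeating this, we obtain a state that is a successor of all states. Call such a state \emph{full}. If $i$ is full, then (b) applies to every $j\ne i$ and makes all successors of $i$ full. By irreducibility, we can make every state full.
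\end{proof}

We next realize any admissible Jordan form by a walk.

\begin{lemma}\label{lem:model}
If the eigenvalues of $P$ lie in $[0,1]$, then $P$ is similar to the matrix $Q$ of an $R$-trivial walk, with $Q$ positive. If $P$ is diagonalizable, this can be taken to be a band walk.
\end{lemma}

\begin{proof}
The eigenvalue $1$ is simple. Let the other Jordan blocks have eigenvalues $\lambda_j$ and sizes $n_j$, and choose $\rho\in(0,1)$ with $\rho<1-\lambda_j$ for all $j$. The state space $\Gamma$ consists of $0$ and the pairs $(j,i)$ with $1\le i\le n_j$. Let $\sigma_j$ send $(j,i)$ to $(j,i-1)$, where $(j,0)$ means $0$, and fix all other states. The $\sigma_j$ commute and only move states towards $0$, so they generate an $R$-trivial monoid. It is a left regular band if every $n_j=1$. Adjoin the constant maps.

At each step, with probability $\rho$, apply a uniformly chosen constant map. Otherwise apply each $\sigma_j$ independently with probability $1-\lambda_j/(1-\rho)$. Let $f_{j,i}$ be the indicator function of $(j,i)$, and put $f_{j,n_j+1}=0$. Modulo constant functions,
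\[
Qf_{j,i}=\lambda_jf_{j,i}+(1-\rho-\lambda_j)f_{j,i+1}.
\]
Since $1-\rho-\lambda_j\ne0$ and no $\lambda_j$ equals $1$, the Jordan forms of $Q$ and $P$ agree.
\end{proof}

The next proposition is the main step of this section. We read the $P$-chain off the $Q$-chain at well separated \emph{markers}, a device familiar from finitary coding \cite{KeS}, and interpolate between them. A local rule cannot place markers everywhere, because its random input may be periodic for a long time. We arrange that the chain is never needed at such times.

\begin{propn}\label{prop:marker}
If $P$ and $Q$ are similar positive stochastic matrices, then the $P$-chain is a local image of the $Q$-chain.
\end{propn}

\begin{proof}
Let $Z$ be the $Q$-chain and $\alpha$ its stationary distribution. Choose an invertible $\Phi$ with $P\Phi=\Phi Q$, scaled so that $\Phi\one=\one$. Then $\pi\Phi=\alpha$. As $k\to\infty$, the matrices $F=P^k\Phi$ and $G=\Phi^{-1}P^k$ tend to $\one\alpha$ and $\one\pi$. Fix $k\ge1$ for which both are positive, and put $\ell=2k$. Then $F$ and $G$ are stochastic, and
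\begin{equation}\label{eq:shift}
GF=Q^\ell,\qquad \alpha G=\pi,\qquad FQ^jG=P^{j+\ell}\quad(j\ge0).
\end{equation}
Let $\kappa$ be the kernel given by Corollary \ref{cor:self}. Since it is positive, for a large integer $m>\ell$ we can write
\begin{equation}\label{eq:erase}
\kappa(x\mid y,y')=\frac{\ell}{m}\cdot\frac1n+\Big(1-\frac{\ell}{m}\Big)\kappa'(x\mid y,y'),
\end{equation}
where each $\kappa'(\,\cdot\mid y,y')$ is a probability distribution.

\emph{Erasures.} Let $\zeta_t$ be independent uniform elements of $\{1,\dots,m\}$, independent of $Z$. Let $B_t$ be the set $\{\zeta_{t-1},\dots,\zeta_{t-\ell}\}$, enlarged to size exactly $\ell$ by adding the smallest missing numbers. Call $t$ \emph{erased} if $\zeta_t\in B_t$, and \emph{kept} otherwise. Given all earlier $\zeta_i$, the time $t$ is erased with probability $\ell/m$. So the erasures are independent.

\emph{Markers.} Let $\calT$ be the set of times within distance $\ell$ of a kept time. Give $t\in\calT$ the colour $(\zeta_s,t-s)$, where $s$ is the earliest kept time in $[t-\ell,t+\ell]$. Suppose that $t<t'<t+\ell$ have the same colour. Then the corresponding kept times satisfy $s<s'<s+\ell$ and $\zeta_s=\zeta_{s'}$, so $s'$ is erased, a contradiction.

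Go through the finitely many colours in a fixed order. Declare a time of the current colour to be a marker if no marker chosen so far lies at distance less than $\ell$ from it. Whether $t$ is a marker depends only on the $\zeta_i$ in a bounded window around $t$. Distinct markers are at least $\ell$ apart, and each element of $\calT$ is at distance less than $\ell$ from a marker. Applying this to $s-\ell$ and $s+\ell$, we see that each kept time $s$ has a marker in $(s-2\ell,s)$ and a marker in $(s,s+2\ell)$. In particular, the markers are almost surely unbounded in both directions.

\emph{Sampling.} Independently at each marker $t$, set $Y_t=y$ with probability
\[
\frac{G(Z_{t-k},y)\,F(y,Z_{t+k})}{Q^\ell(Z_{t-k},Z_{t+k})}.
\]
Condition on $\zeta$. The intervals $[t-k,t+k]$ have disjoint interiors. So for consecutive markers $t_1<\dots<t_r$, the probability of the values $y_1,\dots,y_r$ is
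\[
\alpha\,GD_{y_1}F\,Q^{t_2-t_1-\ell}\,GD_{y_2}F\cdots GD_{y_r}F\,\one
=\pi(y_1)\prod_{i<r}P^{t_{i+1}-t_i}(y_i,y_{i+1}),
\]
by \eqref{eq:shift}. Fill each gap between consecutive markers with a path of the $P$-chain conditioned on its two endpoints. Conditionally on $\zeta$, the resulting process $Y$ is the $P$-chain. Hence $Y$ is independent of the erasures.

Finally, draw $X_s$ uniformly from $\Omega$ if $s$ is erased, and from $\kappa'(\,\cdot\mid Y_{s-1},Y_s)$ if $s$ is kept. By \eqref{eq:erase}, the process $X$ is emitted from $Y$ with kernel $\kappa$, so it is the $P$-chain. It consults $Y$ only in gaps of length less than $4\ell$. The draws at the markers and in these gaps involve only finitely many distributions, and can be read from tables at the markers. So $X$ is a local image of $Z$.
\end{proof}

\begin{defn}\label{defn:delay}
Let $Q$ be a walk on $\Gamma$ with letters $A$, and let $L\ge1$. Its \textbf{delay} by $L$ is the walk on $S=A^L\times\Gamma$ given by
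\[
a\cdot(a_1,\dots,a_L;z)=(a,a_1,\dots,a_{L-1};a_Lz).
\]
The \textbf{current state} of $(a_1,\dots,a_L;z)$ is $a_1\cdots a_Lz\in\Gamma$.
\end{defn}

\begin{lemma}\label{lem:delay}
Let $Q$ be an irreducible $R$-trivial walk. Each delay of $Q$ is an irreducible $R$-trivial walk with the same nonzero eigenvalues, with multiplicities. After the letters of $Q$ are split into copies, any given local image of the $Q$-chain is, in distribution, a function of the state of a stationary delay.
\end{lemma}

\begin{proof}
Identify two words over $A$ of length at least $L$ if they have the same first $L$ letters and their remaining letters have the same product in $M$. This defines a congruence on the free monoid. The quotient is finite and acts on $S$. Suppose $uvw$ is identified with $u$. If $u$ has length less than $L$, then $vw$ is empty. Otherwise write $u=u'u''$ with $u'$ of length $L$. Then $u''vw=u''$ in $M$, and so $u''v=u''$. Thus the quotient is $R$-trivial.

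To reach $(a_1,\dots,a_L;z)$, first bring the current state to $z$ and then apply $a_1\cdots a_L$. So the delay is irreducible. Its matrix acts as $Q$ on functions of the current state, and its $L$th power maps every function to one of these. This gives the statement on eigenvalues.

For the last claim, replace each letter $a$ by the pairs $(a,\xi)$, all acting as $a$, with the product distribution. The state of the delay at time $t$ determines the last $L$ states of the $Q$-chain and the last $L$ tables. Take $L=2r+1$ and shift time by $r$.
\end{proof}

\begin{thm}\label{thm:R}
An irreducible stochastic matrix $P$ is a lumping of an $R$-trivial walk if and only if all its eigenvalues are real and nonnegative. In that case the walk can be chosen to have the same nonzero eigenvalues as $P$, with multiplicities.
\end{thm}

\begin{proof}
Necessity is Corollary \ref{cor:nec}. If the eigenvalues are nonnegative, then $P$ has trace at least $1$. By Lemmas \ref{lem:positive} and \ref{lem:neighbour}, the $P$-chain is a local image of a $P'$-chain, where $P'$ is positive and has the same nonzero eigenvalues. Apply Lemma \ref{lem:model} and Proposition \ref{prop:marker} to $P'$, and then Lemma \ref{lem:delay}.
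\end{proof}

\section{Constructing Tsetlin libraries}\label{sec:LRB}

A left regular band cannot implement a delay: since $a^2=a$, the state does not record whether a letter was repeated. We make repetitions rare by using many copies of each letter. This leaves small errors, and most of this section is devoted to cancelling them.

Consider an irreducible band walk on $C$ with letters $A$. If a word $w$ contains every letter, then $wv=w$ in the monoid for every word $v$. By irreducibility, $w$ acts on $C$ as a constant map. Write $[w]\in C$ for its value.

\begin{defn}
The \textbf{$m$-fold library} of the walk is the Tsetlin library having $m$ books for each letter $a$, called its \textbf{copies}, each of probability $\mu(a)/m$. We read an ordering $w$ of the books as a word over $A$. For $m\ge2$, let $[w]^-$ be the value of $w$ with its front book removed.
\end{defn}

Let $b$ be a copy of $a$, and let $bw$ be the result of moving $b$ to the front. Deleting a repeated letter does not change the value of a word, so
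\begin{align}
[bw]&=a[w],\label{eq:lib1}\\
[bw]^-&=[w]\quad\text{unless $b$ is the first copy of $a$ in $w$.}\label{eq:lib2}
\end{align}
Thus the library reproduces the walk exactly, and it remembers the previous state except with probability at most $1/m$.

The first correction lemma solves a linear equation on an enlarged state space. What matters is that the bound does not depend on how close $\theta'$ is to $\theta$.

\begin{lemma}\label{lem:resolvent}
Let $T=\theta I+(1-\theta)T_1$, where $T_1$ is an irreducible band walk on $C$. Let $0<\theta'<\theta<1$, and let $e$ be a function on $C$. There exist an irreducible band walk $\hat T_1$ on a set $\hat C$, a strong lumping $p:\hat C\to C$ of $\hat T=\theta'I+(1-\theta')\hat T_1$ to $T$, and a function $u$ on $\hat C$ such that
\[
(\hat T-\theta'I)u=e\circ p,\qquad \|u\|\le\frac{2\|e\|}{1-\theta}.
\]
\end{lemma}

\begin{proof}
Let $K_m$ be the $m$-fold library of $T_1$. The elements of $\hat C$ are pairs $(w,j)$, where $w$ is an ordering and $j\in\{0,1\}$. With probability $1-\theta$, the walk $\hat T$ takes a step of $K_m$ and sets $j=1$. With probability $\theta-\theta'$ it only sets $j=0$, and with probability $\theta'$ it does nothing. The first two kinds of step form the irreducible band walk $\hat T_1$. By \eqref{eq:lib1}, $p(w,j)=[w]$ is a strong lumping.

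Put $g(w)=e([w]^-)$. Then $(\hat T-\theta'I)(jg)=(1-\theta)K_mg$. By \eqref{eq:lib2},
\[
K_mg=e\circ p+r,\qquad
r(w)=\frac1m\sum_{a}\mu(a)\big(e([w_a])-e([w])\big),
\]
where $w_a$ is $w$ with the first copy of $a$ deleted. We have $\|r\|\le2\|e\|/m$.

Let $\bar w$ be the word formed by the first two occurrences of each letter in $w$. Then $r$ is a function of $\bar w$. On such functions, $K_m$ acts as $(1-\frac1m)K+\frac1mK'$, where $K$ and $K'$ are stochastic matrices independent of $m$. Indeed, choosing the first copy of $a$ moves the first $a$ of $\bar w$ to the front, and this gives $K'$. Choosing any other copy inserts $a$ at the front of $\bar w$ and deletes its last occurrence, and this gives $K$.

Now $K$ is a walk for the monoid of words with at most two occurrences of each letter, in which one concatenates and keeps the first two occurrences. Right multiplication only appends letters, so this monoid is $R$-trivial. By Lemma \ref{lem:spec}, the matrix $(\theta-\theta')I+(1-\theta)K$ is invertible. Hence for large $m$ there is a function $v$ of $\bar w$ with
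\[
\big((\theta-\theta')I+(1-\theta)K_m\big)v=r,\qquad \|v\|\le\|e\|.
\]
As $v$ does not depend on $j$, this equation says that $(\hat T-\theta'I)v=r$. Take $u=jg/(1-\theta)-v$.
\end{proof}

Call a band walk \textbf{saturated} if it has a letter acting as the identity and, in addition, a letter for each constant map. Such a walk has a positive matrix.

\begin{propn}\label{prop:emit}
Let $P$ be positive and diagonalizable, with nonnegative eigenvalues. Then the $P$-chain is emitted by a positive rule from a saturated band walk.
\end{propn}

\begin{proof}
\emph{Step 1: removing the eigenvalue $0$.} Let $\Pi$ be the projection onto $\ker P$ along the image of $P$. Then $\pi\Pi=0$ and $\Pi\one=0$, and the matrices of Corollary \ref{cor:self} give zero when multiplied on the right by $\Pi$. Adding $\epsilon\Pi/n$ to each of them therefore changes no word probability: in the expanded product, the leftmost factor $\Pi$ gives zero. For small $\epsilon>0$ we obtain a positive rule for $P_1=P+\epsilon\Pi$ that emits the $P$-chain. Let $\kappa$ be its kernel. The matrix $P_1$ is positive and diagonalizable, has positive eigenvalues, and has stationary distribution $\pi$.

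\emph{Step 2: a delayed band walk.} For small $\theta,\rho>0$ we can write
\[
P_1=(1-\rho)\big(\theta I+(1-\theta)P_2\big)+\rho\one\pi,
\]
where $P_2$ has all the properties just listed for $P_1$. By Lemma \ref{lem:model}, Proposition \ref{prop:marker} and Lemma \ref{lem:delay}, there is a band walk $Q$ on $\Gamma$, similar to $P_2$, such that $P_2$ is a lumping of a delay $T_2$ of $Q$. Let $S=A^L\times\Gamma$ be the state space of $T_2$, let $\alpha$ be its stationary distribution, and let $\phi:S\to\Omega$ be the lumping map. Put
\[
T'=\theta I+(1-\theta)T_2,\qquad T=(1-\rho)T'+\rho\one\alpha.
\]
The $T$-chain is obtained from the $T_2$-chain by inserting independent pauses and stationary restarts. The $P_1$-chain is obtained from the $P_2$-chain in the same way. So $\phi$ maps the $T$-chain to the $P_1$-chain, and the rule
\[
O_x(s,s')=T(s,s')\,\kappa(x\mid\phi(s),\phi(s'))
\]
emits the $P$-chain.

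\emph{Step 3: perturbing the nilpotent part.} Since $Q$ is invertible, $\bbR^S=U\oplus N$, where $U$ consists of the functions of the current state and $N=\ker T_2^L$. We have $\alpha N=0$. On $U$ the matrix $T$ has the eigenvalues of $P_1$. On $N$ it equals $(1-\rho)T'$, and its only eigenvalue is $(1-\rho)\theta$. This is not an eigenvalue of $P_1$, because $P_2$ is invertible.

We use the standard linear description of a hidden Markov process (see \cite{BP}). Let $V$ be the span of the vectors $O_v\one$, and let $V_0$ consist of the $f\in V$ with $\alpha O_vf=0$ for all words $v$, including the empty word. Both spaces are invariant under each $O_x$, and hence under $T$. In particular, $V=(V\cap U)\oplus(V\cap N)$.

Let $q$ be the minimal polynomial of $P_1$. The number $\alpha O_v\,q(T)\,O_{v'}\one$ is a linear combination of word probabilities of the $P$-chain. Computing this combination with the rule of Step 1 gives zero. So $q(T)V\subseteq V_0$. As $q(T)$ is invertible on $V\cap N$, it follows that $V\cap N\subseteq V_0$.

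Choose a basis $f_1,\dots,f_d$ of $N$ that begins with a basis of $V\cap N$ and satisfies
\[
T'f_k=\theta f_k+\sum_{j<k}t_{jk}f_j.
\]
Let $\gamma\in(0,\theta)$ be small. For the rest of this proof, the constants in $O(\gamma)$ depend only on the objects chosen before $\gamma$. Choose $\theta>\theta_1>\dots>\theta_d>\theta-\gamma$. Define $\Delta$ by $\Delta U=0$ and $\Delta f_k=(\theta_k-\theta)f_k$, and put
\[
\tilde O_x=O_x+\frac{1-\rho}{n}\Delta.
\]
Then $\Delta=O(\gamma)$ and $\Delta V\subseteq V_0$. So $\tilde O_x$ and $O_x$ induce the same map on $V/V_0$, and
\begin{equation}\label{eq:same}
\alpha\tilde O_v\one=\alpha O_v\one\quad\text{for every word $v$.}
\end{equation}

\emph{Step 4: an exact intertwining.} Take $m>L$ with $1/m\le\gamma$. Let $K_m$ be the $m$-fold library of $Q$, and put $H_0=\theta I+(1-\theta)K_m$. For an ordering $w$, let $\psi(w)\in S$ consist of the first $L$ letters of $w$ and the value of the remaining word. If $b$ is a copy of $a$, then $\psi(bw)=a\cdot\psi(w)$, unless $b$ is among the first $L$ books or is the first copy of $a$ after them. Hence
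\begin{equation}\label{eq:approx}
\|H_0(f\circ\psi)-(T'f)\circ\psi\|\le 2(L+1)\gamma\|f\|
\end{equation}
for every function $f$ on $S$. The current state of $\psi(w)$ is $[w]$, so by \eqref{eq:lib1} the left side is zero for $f\in U$.

We apply Lemma \ref{lem:resolvent} $d$ times. This produces walks $H_1,\dots,H_d$, where $H_k$ has an identity letter of probability $\theta_k$. We pull back all functions, and $\psi$, along the strong lumpings; identities such as \eqref{eq:approx} are preserved. Suppose that we have $H_{k-1}$ and functions $\tilde f_j=f_j\circ\psi+O(\gamma)$ for $j<k$. By \eqref{eq:approx},
\[
e_k=\theta_k\,f_k\circ\psi+\sum_{j<k}t_{jk}\tilde f_j-H_{k-1}(f_k\circ\psi)=O(\gamma).
\]
The lemma gives $H_k$ and $u_k$ with $(H_k-\theta_kI)u_k=e_k$ and $\|u_k\|\le2\|e_k\|/(1-\theta)$. Then $\tilde f_k=f_k\circ\psi+u_k$ satisfies
\[
H_k\tilde f_k=\theta_k\tilde f_k+\sum_{j<k}t_{jk}\tilde f_j.
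\]

Let $C$ be the state space of $H_d$. Define $C\times S$ matrices $J$ and $\nu$ as follows: $Jf=f\circ\psi$ for all $f$, while $\nu f=f\circ\psi$ for $f\in U$ and $\nu f_k=\tilde f_k$. We have shown that
\[
H_d\,\nu=\nu(T'+\Delta),\qquad \nu\one=\one,\qquad \nu=J+O(\gamma).
\]
Let $\beta$ be the stationary distribution of $H_d$. The matrix $T'+\Delta$ has $1$ as a simple eigenvalue, with left eigenvector $\alpha$. Hence $\beta\nu=\alpha$. The matrix $H=(1-\rho)H_d+\rho\one\beta$ is that of a saturated band walk with stationary distribution $\beta$, and
\begin{equation}\label{eq:mean}
H\nu=\nu\sum_x\tilde O_x.
\end{equation}

\emph{Step 5: the emission rule.} Put
\[
R_x(c,c')=H(c,c')\,\kappa(x\mid\phi\psi(c),\phi\psi(c')).
\]
By \eqref{eq:mean}, $HJ=JT+O(\gamma)$, and therefore $R_xJ=JO_x+O(\gamma)$. So the matrices $E_x=\nu\tilde O_x-R_x\nu$ are $O(\gamma)$. By \eqref{eq:mean} again, their sum is zero.

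Let $\Lambda$ be the $S\times C$ matrix with $\Lambda(s,c)=\beta(c)$ if $\psi(c)=s$, and $\Lambda(s,c)=0$ otherwise. Then $\|\Lambda\|\le1$, and $\Lambda J$ is diagonal with diagonal $\beta J=\alpha+O(\gamma)$. Hence $\Lambda\nu$ has an inverse that remains bounded as $\gamma\to0$. Define
\[
O^C_x=R_x+E_x(\Lambda\nu)^{-1}\Lambda.
\]
These matrices have sum $H$ and satisfy $O^C_x\nu=\nu\tilde O_x$. Moreover,
\[
O^C_x(c,c')\ge\beta(c')\big(\rho\min\kappa-O(\gamma)\big),
\]
which is positive for small $\gamma$. Finally,
\[
\beta O^C_v\one=\beta O^C_v\nu\one=\beta\nu\tilde O_v\one=\alpha\tilde O_v\one,
\]
so by \eqref{eq:same} this rule emits the $P$-chain.
\end{proof}

An emission rule looks at two consecutive states, whereas a lumping sees only one. The second correction lemma bridges this gap. We estimate the previous state by \eqref{eq:lib2}, and cancel the error with the help of some auxiliary bits.

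\begin{lemma}\label{lem:edge}
A process emitted by a positive rule from a saturated band walk is, in distribution, a function of the state of a stationary irreducible band walk.
\end{lemma}

\begin{proof}
Let $T$ be the given walk on $C$, with rule $(O_x)$ and kernel $\kappa$. Write $T=\theta I+(1-\theta)T_1$, where $\theta$ is the probability of the identity letter and $T_1$ is the walk on the other letters. By Lemma \ref{lem:spec}, the row vectors $p$ with $p\one=0$ have a basis $p_1,\dots,p_d$ such that $p_kT=\lambda_kp_k$ with $0<\lambda_k<1$.

We define a new walk. Its states are pairs $y=(w,\sigma)$, where $w$ is a state of the $m$-fold library of $T_1$, and $\sigma$ consists of bits $\sigma_{k,i}\in\{\pm1\}$ for $1\le k\le d$ and $1\le i\le5$. At each step, $w$ is held with probability $\theta$ and otherwise takes a library step. Independently, each bit $\sigma_{k,i}$ is held with probability $\lambda_k$ and is otherwise overwritten by a uniform sign. This is an irreducible band walk. We denote its letters by $\tau$.

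For $0<\eta\le1$, define row vectors
\[
p(\sigma)=\sum_{k,i}\sigma_{k,i}\,p_k,\qquad \nu(y)=\delta_{[w]}+\eta\,p(\sigma).
\]
For a real function $g(\tau,y)$ of a letter and a state, put
\[
\calL g(y)=\sum_\tau\mu(\tau)\,g(\tau,\tau y)\,\nu(\tau y).
\]
We have $\nu(y)\one=1$. By \eqref{eq:lib1} and the choice of the holding probabilities, $\calL1=\nu T$. We will find functions $g_x$ such that
\begin{equation}\label{eq:goal}
g_x\ge0,\qquad\sum_xg_x=1,\qquad\calL g_x=\nu O_x.
\end{equation}
Each $g_x$ will be a sum $g^0_x+g^1_x+g^2_x+g^3_x$. Implied constants below are independent of $m$ and $\eta$.

\emph{The main term.} Put $c^-(\tau,y)=[w]^-$ if $\tau$ moves a book, and $c^-(\tau,y)=[w]$ otherwise. By \eqref{eq:lib2}, $c^-(\tau,\tau y)=[w]$ unless $\tau$ moves the first copy of a letter. Given that letter and the action on the bits, this exception has probability $1/m$. Let
\[
g^0_x(\tau,y)=\kappa(x\mid c^-(\tau,y),[w]).
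\]
Writing $c=[w]$, and using the independence of the bits from the library step, we get
\[
\nu O_x-\calL g^0_x=\eta\,q_x(c,\sigma)+O(1/m),\qquad
q_x(c,\sigma)=p(\sigma)O_x-(\delta_cO_x\one)\,p(\sigma)T.
\]
The vectors $q_x$ are linear in $\sigma$, and $\sum_xq_x=0$.

\emph{First correction.} For each $v\in C$ fix a letter $a_v$ of $T_1$ that acts as the constant $v$. Let $\omega_v$ be the total probability of the letters $\tau$ that move a copy of $a_v$ and hold all bits. It is positive and independent of $m$. Put $h_x=q_x-\eta(q_x\one)p(\sigma)$. For these letters $\tau$, set
\[
g^1_x(\tau,y)=\frac{\eta}{\omega_v}\,h_x(c^-(\tau,y),\sigma)(v),
\]
and let $g^1_x$ vanish on all other letters. Since $p(\sigma)\one=0$,
\[
\calL g^1_x=\eta\sum_vh_x(c,\sigma)(v)\big(\delta_v+\eta p(\sigma)\big)+O(1/m)=\eta\,q_x(c,\sigma)+O(1/m).
\]
So the remainder $R_x=\nu O_x-\calL(g^0_x+g^1_x)$ is $O(1/m)$, and $\sum_xR_x=0$. For fixed $w$, it is a polynomial in the bits of degree at most $3$, because $g^0_x$ does not involve the bits, $h_x$ has degree at most $2$, and $\nu$ has degree at most $1$.

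\emph{Second correction.} Let $\tau_0$ be the letter that holds everything. Put $g^2_x(\tau_0,y)=R_x(y)\one/\mu(\tau_0)$, and let $g^2_x$ vanish on other letters. The new remainder is $R'_x=R_x-(R_x\one)\nu$. It has degree at most $4$ in the bits, and $R'_x\one=0$. Hence it has a unique expansion
\[
R'_x(w,\sigma)=\sum_k\sum_{|B|\le4}r_{x,k,B}(w)\,\sigma^B\,p_k,
\]
where $B$ runs over sets of bits and $\sigma^B$ is their product. The coefficients are $O(1/m)$, and their sums over $x$ vanish.

\emph{Third correction.} For each pair $(k,B)$, one of the five bits $\sigma_{k,i}$ lies outside $B$. Let $\tau^+$ and $\tau^-$ be the letters that set this bit to $+1$ and $-1$ and hold everything else. They have the same probability $\omega>0$, independent of $m$. Let $(k,B)$ contribute
\[
\pm\frac{r_{x,k,B}(w)\,\sigma^B}{2\eta\omega}
\]
to $g^3_x(\tau^\pm,y)$. These letters change neither $w$ nor $\sigma^B$, and $\nu(\tau^+y)-\nu(\tau^-y)=2\eta p_k$. So the contribution to $\calL g^3_x$ is exactly $r_{x,k,B}(w)\sigma^Bp_k$. Summing over $(k,B)$ gives $\calL g^3_x=R'_x$.

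We now have $\calL g_x=\nu O_x$. Also $\sum_xg^0_x=1$, while each correction sums to zero over $x$. The three corrections are $O(\eta)$, $O(1/m)$ and $O(1/(m\eta))$, and $g^0_x\ge\min\kappa>0$. Choosing first $\eta$ small and then $m$ large gives \eqref{eq:goal}.

Run the new walk, with letters $\tau_t$ and states $y_t$, and set $X_t=x$ with probability $g_x(\tau_t,y_t)$. By \eqref{eq:goal} and induction on the length of a word $v$, the probability that $X_1X_2\cdots$ begins with $v$, given $y_0=y$, is $\nu(y)O_v\one$. The stationary mean of $\nu$ is fixed by $T$ and has total mass $1$, so it is the stationary distribution of $T$. Thus $X$ has the law of the given process.

It remains to make $X_t$ a function of the state. Attach to each letter an independent table of samples, and add to the state a coordinate recording the last letter and its table. The letters act on this coordinate by constant maps, so we still have a band walk. It is irreducible on the states reachable in one step, and its state determines $X_t$.
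\end{proof}

\begin{thm}\label{thm:LRB}
For a positive stochastic matrix $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is a lumping of a Tsetlin library;
\item $P$ is a lumping of a chamber walk on a real hyperplane arrangement;
\item $P$ is a lumping of a random walk on a left regular band;
\item $P$ is diagonalizable and its eigenvalues are real and nonnegative.
\end{enumerate}
\end{thm}

\begin{proof}
Tsetlin libraries are chamber walks, and chamber walks are band walks \cite{BHR,B}. Corollary \ref{cor:nec} shows that (3) implies (4). Proposition \ref{prop:emit} and Lemma \ref{lem:edge} show that (4) implies (3). Finally, by \eqref{eq:lib1} with $m=1$, every irreducible band walk is a lumping of a Tsetlin library, so (3) implies (1).
\end{proof}

\begin{cor}
Every irreducible reversible chain with $P(x,x)\ge\frac12$ for all $x$ is a lumping of an $R$-trivial walk. If $\mathcal{G}$ is the generator of an irreducible reversible chain in continuous time and $t>0$, then $e^{t\mathcal{G}}$ is a lumping of a Tsetlin library.
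\end{cor}

\begin{proof}
Both matrices are self-adjoint and positive semidefinite with respect to the stationary distribution, and the entries of $e^{t\mathcal{G}}$ are positive.
\end{proof}

\section*{Appendix: Two separating examples}

Each chain below is a lumping of an $R$-trivial walk but not of a band walk. The first obstruction is spectral, and the second is topological.

\subsection*{A positive chain on three states}

Let
\[
P=\frac1{12}\begin{pmatrix}5&2&5\\4&4&4\\3&6&3\end{pmatrix}=FG,\qquad
F=\frac12\begin{pmatrix}2&0\\1&1\\0&2\end{pmatrix},\qquad
G=\frac1{12}\begin{pmatrix}5&2&5\\3&6&3\end{pmatrix}.
\]
Every entry of $GF$ is $\frac12$. So $P$ has eigenvalues $1,0,0$ and rank $2$. It is not diagonalizable, and hence is not a lumping of a band walk.

Lemma \ref{lem:neighbour} gives an explicit $R$-trivial walk. There are twelve equally likely letters, each consisting of a sign and the roll of a die. The state is the pair of the last two letters. The monoid consists of the words of length at most $2$, multiplied by concatenating and keeping the two leftmost letters. The lumping map takes the value $2$ if the previous sign is $+$ and the current roll is $1$, or if the previous sign is $-$ and the current roll is at most $3$. In all other cases it takes the value $1$ or $3$, according as the current sign is $+$ or $-$.

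\subsection*{The lazy walk on a cycle}

Let $\Omega=\bbZ/n\bbZ$ with $n\ge7$, and let $P(x,x)=\frac12$ and $P(x,x\pm1)=\frac14$. This matrix is diagonalizable with nonnegative eigenvalues, so Theorem \ref{thm:R} applies. Suppose that $\phi$ lumps a band walk with letters $A$ to $P$.

Each step of the band walk changes $\phi$ by $-1$, $0$ or $1$. For a word $u$ and a state $c$, let $d(u;c)\in\bbZ$ be the sum of these changes as the letters of $u$ are applied to $c$ from right to left. Fix $c$ and a letter $b$, and put
\[
\epsilon(u)=d(bub;c)-d(bu;c).
\]
Since $bubc=buc$, the integer $\epsilon(u)$ is divisible by $n$. It is zero for the empty word. For any letter $a$, the difference $\epsilon(au)-\epsilon(u)$ equals
\[
d(a;ubc)+d(b;aubc)-d(b;ubc)-d(a;uc)-d(b;auc)+d(b;uc),
\]
which has absolute value at most $6<n$. By induction, $\epsilon(u)=0$ for all $u$.

Consequently, deleting a repeated letter from a word does not change $d$, and $|d(u;c)|\le|A|$ for all $u$ and $c$. But the $P$-chain takes $|A|+1$ consecutive steps in the same direction with positive probability. This contradiction shows that positivity cannot be dropped from Theorem \ref{thm:LRB}. We do not have a characterization of the lumpings of band walks among matrices with zero entries.

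\end{document}
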